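\documentclass[pra,aps,twocolumn,10pt,nofootinbib]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,bm}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Interacting oscillators with loss and gain: classification and
solution by Lie algebra methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lie algebra methods solve the quantum master equation of lossy harmonic
oscillators, and of Kerr oscillators that do not exchange excitations. We
determine all number-conserving polynomial interactions to which they
extend. For a network without dark modes, the Lie algebra generated by
coupling, interaction and dissipation has bounded dimension on a complete
family of invariant sectors if and only if the modes form linearly
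decoupled clusters and the interaction is a quadratic form in their
excitation numbers. No symmetry is assumed. Every system of this class is
then solved in terms of one $2N\times 2N$ matrix per sector, where $N$ is
the number of modes. For stable systems we obtain the Jordan decomposition
of the Liouvillian, and for time-dependent parameters a Wei-Norman
expansion that never becomes singular. In a passive
$\mathcal{PT}$-symmetric coupler, interaction and thermal noise together
remove the exceptional point from all coherences between different photon
numbers, although neither does so alone.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Networks of lossy bosonic modes are the standard setting for non-Hermitian
physics at the quantum level. They describe, for instance, two-photon
interference in waveguide couplers with passive parity-time
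($\mathcal{PT}$) symmetry \cite{Klauck}. Exact solutions are particularly
valuable here, because approximations are hard to control close to
exceptional points (EPs).

For harmonic oscillators the theory is well developed. Teuber and Scheel
\cite{TS} used the Lie algebra induced by the Liouvillian of a lossy chain
to construct an eigendecomposition and a Wei-Norman expansion \cite{WN}.
Gaidash \textit{et al.} \cite{Gaidash} treated thermal baths and EPs by
related methods, and third quantisation covers general quadratic
Liouvillians \cite{Prosen,Barthel}.

Much less is known about interacting modes. The damped Kerr oscillator has
an algebraic solution \cite{Chaturvedi}. McDonald and Clerk \cite{MC}
explained this by a weak symmetry, in each sector of which the Liouvillian
is quadratic. They also solved modes with cross-Kerr interactions but
without linear coupling, see also Ref.~\cite{Zhao}. Their mechanism is a
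sufficient condition, and it leaves open which other interactions, or other
kinds of sectors, would work. Necessary and sufficient criteria for
finite-dimensional bosonic Lie algebras have been developed for closed
systems \cite{Bruschi,Heib}. They do not answer this question, because they
involve no dissipation, and because the algebra of the damped Kerr
oscillator is infinite-dimensional until it is restricted to a sector.

Here we answer it for number-conserving polynomial interactions of any
degree and any number of modes. We prove that the only interactions with
which the algebra closes on sectors are Kerr and cross-Kerr terms in the
total excitation numbers of linearly decoupled clusters. For networks that
cannot be split into clusters, we also classify the polynomial Hamiltonians
that do not conserve the excitation number. We then solve the whole cluster
class, with arbitrary coupling, loss and gain inside each cluster. The
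systems of Refs.~\cite{TS,Gaidash} are the case of vanishing interaction,
and the oscillator models of Ref.~\cite{MC} are the case of one mode per
cluster.

Section~\ref{sec:Liouville} introduces the model in Liouville space, and
Sec.~\ref{sec:Lie} presents the classification. The eigendecomposition
follows in Sec.~\ref{sec:eigen}, where it is applied to a nonlinear
coupler, and the Wei-Norman expansion in Sec.~\ref{sec:WN}. We conclude in
Sec.~\ref{sec:concl}. Appendix~\ref{app:class} proves that the
classification is exhaustive, and Appendix~\ref{app:est} supplies the
estimates behind the two solutions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Liouville space description}
\label{sec:Liouville}

Consider $N$ bosonic modes, collected in a column $\hat a$, with the
Hamiltonian $\hat H_0+\hat V$. The linear part is
$\hat H_0=\hat a^\dagger h\hat a$ with a Hermitian matrix $h$. Unless
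stated otherwise, the interaction $\hat V$ is a Hermitian, normally ordered
polynomial that commutes with $\hat n=\hat a^\dagger\hat a$ and has no
terms of degree below four. The master equation is
\begin{equation}
\frac{\md\hat\rho}{\md t}=\mathcal L\hat\rho,\qquad
\mathcal L=\mathcal H+\mathcal V+\mathcal D[G,F],
\label{eq:master}
\end{equation}
with $\mathcal H=-\mi[\hat H_0,\bullet]$,
$\mathcal V=-\mi[\hat V,\bullet]$ and
\begin{align}
\mathcal D[G,F]\hat\rho={}&\sum_{k,l}G_{kl}
\big(2\hat a_l\hat\rho\hat a_k^\dagger
-\{\hat a_k^\dagger\hat a_l,\hat\rho\}\big)\nonumber\\
&+\sum_{k,l}F_{kl}\big(2\hat a_k^\dagger\hat\rho\hat a_l
-\{\hat a_l\hat a_k^\dagger,\hat\rho\}\big).
\end{align}
The positive semidefinite matrices $G$ and $F$ describe loss and gain. In
Ref.~\cite{TS}, $h$ is tridiagonal, $G$ is diagonal, and $F$ and $\hat V$
vanish.

The Liouville space $\mathfrak L$ is the space of Hilbert-Schmidt
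operators. Polynomial superoperators act on its dense subspace
$\mathfrak S$ of operators whose Fock matrix elements decay faster than any
power. We represent an operator by the function
$\rho(x,y)=\langle0|\me^{x\hat a}\hat\rho\,\me^{\hat a^\dagger y}|0\rangle$
of a row $x$ and a column $y$, so that finite Fock expansions become
polynomials. The left and right actions of Ref.~\cite{TS} are then
\begin{align}
L_k^+\hat\rho&=\hat a_k^\dagger\hat\rho\to x_k\rho,&
L_k^-\hat\rho&=\hat a_k\hat\rho\to\partial_{x_k}\rho,\nonumber\\
R_k^+\hat\rho&=\hat\rho\hat a_k\to y_k\rho,&
R_k^-\hat\rho&=\hat\rho\hat a_k^\dagger\to\partial_{y_k}\rho.
\end{align}
With an $N\times N$ matrix $Z$ we associate
\begin{align}
\cK_L[Z]&=\sum Z_{kl}L_k^+L_l^-,&
\cK_+[Z]&=\sum Z_{kl}L_k^+R_l^+,\nonumber\\
\cK_R[Z]&=\sum Z_{kl}R_l^+R_k^-,&
\cK_-[Z]&=\sum Z_{kl}R_k^-L_l^-.
\label{eq:K}
\end{align}
Together with the identity, these span a Lie algebra of dimension
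$4N^2+1$. It contains $\mathcal H=-\mi\cK_L[h]+\mi\cK_R[h]$ and
\begin{align}
\mathcal D[G,F]={}&2\cK_-[G]+2\cK_+[F]-2\tr F\nonumber\\
&-\cK_L[G+F]-\cK_R[G+F].
\label{eq:D}
\end{align}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lie algebras induced by interactions}
\label{sec:Lie}

A Wei-Norman expansion starts from the complex Lie algebra generated by the
separate terms of the Liouvillian. We keep only three terms separate and
let $\mathfrak g$ be generated by $\mathcal H$, $\mathcal V$ and
$\mathcal D[G,F]$. A finer splitting, such as that of Ref.~\cite{TS}, can
only enlarge the algebra.

We say that $\mathfrak g$ \emph{closes sectorwise} if there are a number
$K$ and a family of $\mathfrak g$-invariant subspaces of $\mathfrak S$, the
sectors, such that
\begin{enumerate}
\item[(a)] the span of the sectors is dense in $\mathfrak L$, and
\item[(b)] the restriction of $\mathfrak g$ to each sector has dimension at
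most $K$.
\end{enumerate}
A Wei-Norman ansatz then needs at most $K$ factors per sector, whatever the
number of excitations. The sectors need not be orthogonal or stem from a
symmetry. The uniform bound is essential, since without gain any Fock-space
truncation is invariant and finite-dimensional.

A \emph{dark mode} is an eigenvector of $h$ in the kernel of $G$. Such a
mode is not reached by the loss and could carry any Hamiltonian
$f(\hat a_k^\dagger\hat a_k)$, so we exclude it. This is a mild condition.
A chain with nonzero couplings has no dark mode as soon as its first site
is lossy. Our main result is the following classification.

\medskip
\emph{Suppose that there is no dark mode. Then $\mathfrak g$ closes
sectorwise if and only if
\begin{equation}
\hat V=\frac12\sum_{s,r=1}^m\chi_{sr}:\!\hat n_s\hat n_r\!:\,,
\qquad\hat n_s=\hat a^\dagger\Pi_s\hat a,
\label{eq:V}
\end{equation}
where $\chi$ is real and symmetric, and the $\Pi_s$ are mutually orthogonal
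Hermitian projectors with $\sum_s\Pi_s=1$ and}
\begin{equation}
[\Pi_s,h]=[\Pi_s,G]=[\Pi_s,F]=0.
\label{eq:clusters}
\end{equation}

The colons denote normal ordering, and we call the range of $\Pi_s$ a
cluster. Necessity is proven in Appendix~\ref{app:class}. The idea is that
closure forces each classical trajectory of $\hat V$ to contain only
finitely many frequencies, and that the loss then forces these frequencies
to be quadratic forms in the amplitudes.

For sufficiency we apply the factorisation of Refs.~\cite{Chaturvedi,MC} to
clusters. The sector with label $d\in\mathbb Z^m$ consists of the operators
with $[\hat n_s,\hat\rho]=d_s\hat\rho$ for all $s$. It is invariant by
Eq.~\eqref{eq:clusters}. Put
$\mathcal N_s^\pm=\cK_L[\Pi_s]\pm\cK_R[\Pi_s]$. Since $\chi$ is symmetric,
\begin{equation}
\mathcal V=-\frac{\mi}{2}\sum_{s,r}\chi_{sr}\mathcal N_s^+\mathcal N_r^-
+\frac{\mi}{2}\sum_s\chi_{ss}\mathcal N_s^-,
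\end{equation}
and $\mathcal N_r^-=d_r$ on the sector. All three generators therefore
restrict to the algebra spanned by the identity and the operators
\eqref{eq:K} with cluster-diagonal matrices, so $K=4N^2+1$ suffices. On the
sector, $\mathcal L$ coincides with
\begin{equation}
\mathcal L_d=\cK_L[A]+\cK_R[B]+2\cK_-[G]+2\cK_+[F]+c_d,
\label{eq:Ld}
\end{equation}
where
\begin{gather}
A=-\mi h-\mi\Omega-G-F,\quad B=\mi h-\mi\Omega-G-F,\nonumber\\
\Omega=\frac12\sum_{s,r}\chi_{sr}d_r\Pi_s,\quad
c_d=\frac{\mi}{2}\sum_s\chi_{ss}d_s-2\tr F.
\end{gather}

The classification excludes many natural models. No interaction of degree
six or higher is allowed, not even $:\!\hat n^3\!:$, although it commutes
with $\hat H_0$. Moreover, Eqs.~\eqref{eq:V} and \eqref{eq:clusters} imply
$[\hat H_0,\hat V]=0$. For the on-site interaction
$\sum_kU_k\hat a_k^{\dagger2}\hat a_k^2$, this commutator contains the term
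$-2U_kh_{kl}\hat a_k^{\dagger2}\hat a_k\hat a_l$ for $l\ne k$. A single
nonlinear site that is coupled to a neighbour thus prevents closure for
every choice of sectors.

We call a network \emph{irreducible} if $0$ and $1$ are the only Hermitian
projectors that commute with $h$, $G$ and $F$. An example is a chain with
nonzero couplings and diagonal $G$ whose first loss rate differs from all
others. For such networks number conservation need not be assumed, provided
that the common frequency of the modes counts as a separate term.

\medskip
\emph{Let the network be irreducible and without dark modes, and let
$\hat V$ be any Hermitian polynomial. The algebra generated by
$\mathcal H$, $\mathcal V$, $\mathcal D[G,F]$ and $[\hat n,\bullet]$ closes
sectorwise if and only if $\hat V$ has degree at most two or
$\hat V=\frac\chi2\hat n^2+\hat a^\dagger h'\hat a+\mathrm{const}$.}
\medskip

In the first case all generators lie in the finite-dimensional algebra of
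superoperators of degree at most two. In the second case the reduction
\eqref{eq:Ld} applies with a single cluster. Necessity is again shown in
Appendix~\ref{app:class}.

These statements concern closure of the algebra and do not rule out exact
results of other kinds. Examples of those are the triangular structure of
Liouvillians without gain \cite{Torres}, the diagonalisation of one mode
with two-body loss \cite{Tokieda}, and steady states of driven lattices
with a global interaction \cite{Roberts}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Eigendecomposition of the interacting Liouvillian}
\label{sec:eigen}

From now on we assume Eqs.~\eqref{eq:V} and \eqref{eq:clusters}. The
superoperator $\mathcal L_d$ is quadratic, but it is not of Lindblad form,
because $\Omega$ enters $A$ and $B$ with the same sign. Results for linear
systems therefore cannot simply be taken over. Both of our solutions rest
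on the linear system
\begin{equation}
\frac{\md}{\md t}\begin{pmatrix}\xi\\\eta\end{pmatrix}
=\bm R_d\begin{pmatrix}\xi\\\eta\end{pmatrix},\qquad
\bm R_d=\begin{pmatrix}A&2F\\-2G&-B\end{pmatrix},
\label{eq:R}
\end{equation}
whose matrix takes the place of the regular representation of
Ref.~\cite{TS}. Since $A+A^\dagger=B+B^\dagger=-2(G+F)$, its solutions obey
\begin{equation}
\frac{\md}{\md t}\big(|\xi|^2-|\eta|^2\big)
=-2(\xi-\eta)^\dagger(G+F)(\xi-\eta)\le0
\label{eq:mono}
\end{equation}
for every interaction strength. Indefinite forms of this kind are a
standard tool for Riccati equations \cite{Riccati}.

In this section the parameters are constant and the linear system is
stable, meaning that all eigenvalues of $W=-\mi h-G+F$ have negative real
part. For $F=0$ this just says that there is no dark mode. We show in
Appendix~\ref{app:est} that $\bm R_d$ then has $N$ eigenvalues in each open
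half-plane. The invariant subspace that belongs to the right half-plane is
a graph $\xi=X_\infty\eta$ with a cluster-diagonal matrix of norm
$\|X_\infty\|<1$. Invariance of the graph is equivalent to
\begin{equation}
AX_\infty+X_\infty B+2X_\infty GX_\infty+2F=0.
\label{eq:ARE}
\end{equation}
In the variables $(\xi-X_\infty\eta,\eta)$, the matrix $\bm R_d$ is block
triangular with diagonal blocks $A'$ and $-B'$, where
\begin{equation}
A'=A+2X_\infty G,\qquad B'=B+2GX_\infty.
\end{equation}
Hence $A'$ and $B'$ are both stable, and
\begin{equation}
Y_\infty=2\int_0^\infty\me^{B't}G\,\me^{A't}\,\md t
\end{equation}
solves $B'Y_\infty+Y_\infty A'+2G=0$.

The jump terms can now be removed by two similarity transformations, as in
the linear case \cite{Gaidash}. Conjugation with $\me^{-\cK_+[X_\infty]}$
replaces $\partial_x$ by $\partial_x+X_\infty y$ and $\partial_y$ by
$\partial_y+xX_\infty$. By Eq.~\eqref{eq:ARE}, this turns $\mathcal L_d$
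into $\cK_L[A']+\cK_R[B']+2\cK_-[G]+E_d$ with $E_d=c_d+2\tr(GX_\infty)$.
The remaining jump term is removed with the help of
$[\cK_-[Y],\cK_L[A']+\cK_R[B']]=\cK_-[YA'+B'Y]$. The result is
\begin{gather}
\mathcal L_d=\mathcal T_d\big(\cK_L[A']+\cK_R[B']+E_d\big)
\mathcal T_d^{-1},\nonumber\\
\mathcal T_d=\me^{\cK_+[X_\infty]}\,\me^{-\cK_-[Y_\infty]}.
\label{eq:normal}
\end{gather}
This identity holds on polynomials multiplied by $\me^{xX_\infty y}$. Since
$\|X_\infty\|<1$, a singular value decomposition identifies this space with
the span of two-mode squeezed Fock states. It therefore lies in
$\mathfrak S$ and is dense. As $\mathcal T_d$ preserves the sectors, the
generalised eigenvectors constructed below span a dense subspace of each
sector.

The operator $\cK_L[A']+\cK_R[B']$ is a derivation of the polynomial ring,
so its Jordan form follows from its action on linear forms. Label the
Jordan blocks of $A'$ and $B'$, chosen within clusters, by $b$. Denote
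their sizes by $m_b$ and their eigenvalues by $\lambda_b$, and set
$\sigma_b=+1$ for $A'$ and $\sigma_b=-1$ for $B'$. The polynomials that are
homogeneous of degree $\alpha_b$ in the variables of each block form an
invariant subspace. It belongs to the sector $d$ if
$\sum_{b\in s}\sigma_b\alpha_b=d_s$ for all clusters $s$, and it carries
the single Liouvillian eigenvalue
\begin{equation}
\Lambda_{d,\bm\alpha}=E_d+\sum_b\alpha_b\lambda_b.
\label{eq:spectrum}
\end{equation}
With $\ell=\sum_b\alpha_b(m_b-1)$, its Jordan blocks have the sizes
$\ell+1-2k$, $0\le k\le\ell/2$. The number of blocks of each size is the
coefficient of $q^k$ in
\begin{equation}
(1-q)\prod_b\prod_{j=1}^{m_b-1}\frac{1-q^{\alpha_b+j}}{1-q^j}.
\label{eq:Jordan}
\end{equation}
To see this, regard the nilpotent part of block $b$ as the raising operator
of the irreducible $\mathfrak{sl}(2,\mathbb C)$ representation of dimension
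$m_b$. The invariant subspace is a tensor product of symmetric powers of
these representations. The double product, a product of Gaussian binomial
coefficients, counts its monomials by weight. Differences of successive
weight multiplicities count the irreducible components, and each component
is one Jordan block. The same argument was used for fermions in
Ref.~\cite{Kitahama}.

For $F=0$ and $\chi=0$ one has $X_\infty=0$ and $Y_\infty=1$. Then
$\mathcal T_dL_k^+\mathcal T_d^{-1}=L_k^+-R_k^-$, which gives the ladder
operators of Ref.~\cite{TS}. For $N=1$, Eq.~\eqref{eq:spectrum} is the
spectrum found in Ref.~\cite{MC}.

As an example that lies outside both cases, consider the passive
$\mathcal{PT}$-symmetric coupler with coupling $h_{12}=h_{21}=\kappa>0$,
$h_{11}=h_{22}=0$, and interaction $\hat V=\frac\chi2:\!\hat n^2\!:$. The
first mode is damped at the rate $\gamma>0$ by a bath with occupation
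$\bar n$, so that $G=\mathrm{diag}(\gamma(\bar n+1),0)$ and
$F=\mathrm{diag}(\gamma\bar n,0)$. We write $\nu=2\bar n+1$ and
$\Omega=\chi d/2$. When ordered by modes, $\bm R_d$ has the off-diagonal
blocks $-\mi\kappa$ and two traceless diagonal blocks $r_1,r_2$ with
\begin{gather}
r_1^2=\gamma^2+2\mi\Omega\gamma\nu-\Omega^2,\qquad
r_2^2=-\Omega^2,\nonumber\\
\tr(r_1r_2)=2\mi\Omega(\mi\Omega+\gamma\nu).
\end{gather}
Its characteristic polynomial
$\det[(\lambda-r_1)(\lambda-r_2)+\kappa^2]$ equals
\begin{equation}
(\lambda^2-r_1^2)(\lambda^2-r_2^2)
+\kappa^2\big[2\lambda^2+\tr(r_1r_2)\big]+\kappa^4.
\end{equation}
The eigenvalues of $A'$ and of $B'$ are therefore the two roots with
negative real part of
\begin{gather}
\lambda^2=\frac{\gamma^2}{2}+\mi\Omega\gamma\nu-\Omega^2-\kappa^2
\pm\frac12\sqrt{\Delta_d},\\
\Delta_d=(\gamma^2-4\kappa^2)(\gamma+\mi\chi d\nu)^2
-16\kappa^2\chi^2d^2\,\bar n(\bar n+1).\nonumber
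\end{gather}

If $\chi d\bar n=0$, then $A'$ is similar to $W-\mi\Omega$, and the EP
stays at its linear position $\gamma=2\kappa$. This agrees with the
temperature independence found for linear systems \cite{Gaidash}. If
$\chi d\bar n\ne0$, the imaginary part of $\Delta_d$ vanishes only at
$\gamma=2\kappa$, where the real part is negative. Hence $\Delta_d\neq0$.
Since $\lambda=0$ is not an eigenvalue, $\bm R_d$ has four distinct
eigenvalues, and the Liouvillian is diagonalisable in this sector for all
$\gamma,\kappa>0$. Interaction and thermal noise together thus remove the
EP from every sector $d\ne0$. At its former position the two values of
$\lambda^2$ are separated by $4\kappa|\chi d|\sqrt{\bar n(\bar n+1)}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Global Wei-Norman expansion}
\label{sec:WN}

We now let $h$, $G$, $F$ and $\chi$ depend continuously on time, with fixed
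clusters, and drop the stability assumption. Wei-Norman expansions
generally exist only for short times. For the lossless symmetric coupler,
for example, the Riccati equation of Ref.~\cite{TS} has the solution
$f_+=-\mi\tan\kappa t$, which diverges at $\kappa t=\pi/2$. We avoid such
singularities with the ansatz
\begin{equation}
\mathcal U_d(t)=\me^{\varphi}\,\me^{\cK_+[X]}\,\mathcal S[S,T]\,
\me^{\cK_-[Y]},
\label{eq:U}
\end{equation}
in which the group element generated by $\cK_L$ and $\cK_R$ is kept in one
piece, $(\mathcal S[S,T]\rho)(x,y)=\rho(xS,Ty)$.

All Fock dyads are Taylor coefficients of $\me^{x\alpha+\beta y}$, with a
column $\alpha$ and a row $\beta$. The ansatz maps this function to
\begin{equation}
\exp\big(\varphi+xXy+xS\alpha+\beta Ty+\beta Y\alpha\big).
\label{eq:kernel}
\end{equation}
On this Gaussian, $\partial_x$ and $\partial_y$ produce the factors
$Xy+S\alpha$ and $xX+\beta T$. Comparing coefficients in
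$\dot{\mathcal U}_d=\mathcal L_d\,\mathcal U_d$ gives
\begin{gather}
\dot X=AX+XB+2XGX+2F,\nonumber\\
\dot S=(A+2XG)S,\qquad\dot T=T(B+2GX),\nonumber\\
\dot Y=2TGS,\qquad\dot\varphi=c_d+2\tr(GX),
\label{eq:WN}
\end{gather}
with $S=T=1$, $X=Y=0$ and $\varphi=0$ at $t=0$.

These equations are linearised by Eq.~\eqref{eq:R}. Let $\bm M(t)$ solve
$\dot{\bm M}=\bm R_d\bm M$ with $\bm M(0)=1$, and denote its $N\times N$
blocks by $M_{ij}$. For the solution that starts at $(0,\eta_0)$,
Eq.~\eqref{eq:mono} gives
\begin{equation}
|M_{22}\eta_0|^2\ge|\eta_0|^2+|M_{12}\eta_0|^2.
\label{eq:contr}
\end{equation}
Thus $M_{22}$ is invertible for all $t\ge0$, and we may define
\begin{gather}
X=M_{12}M_{22}^{-1},\qquad Y=-M_{22}^{-1}M_{21},\nonumber\\
S=M_{11}-M_{12}M_{22}^{-1}M_{21},\qquad T=M_{22}^{-1},\nonumber\\
\me^\varphi=\frac{1}{\det M_{22}}\exp\int_0^t(c_d-\tr B)\,\md t'.
\label{eq:sol}
\end{gather}
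With these definitions, every solution of Eq.~\eqref{eq:R} satisfies
$\xi=S\xi_0+X\eta$ and $\eta_0=Y\xi_0+T\eta$. Differentiating both
relations and comparing the coefficients of the independent vectors $\xi_0$
and $\eta$ yields the four matrix equations \eqref{eq:WN}. The equation for
$\varphi$ follows from $\dot M_{22}=-(B+2GX)M_{22}$.

Equation~\eqref{eq:contr} also shows that $\|X\|<1$, so the Gaussian
\eqref{eq:kernel} and its derivatives lie in $\mathfrak S$. For an initial
state with a finite Fock expansion and sector components
$\hat\rho_0^{(d)}$, the master equation is therefore solved for all
$t\ge0$ by
\begin{equation}
\hat\rho(t)=\sum_d\mathcal U_d(t)\,\hat\rho_0^{(d)}.
\label{eq:rho}
\end{equation}
Appendix~\ref{app:est} shows that this solution is unique and extends by
continuity to every initial density operator. No diagonalisation is
involved, so the result also holds at EPs and for net gain.

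\subsection{Example of a coherent input state}

Consider a single cluster with $\hat V=\frac\chi2:\!\hat n^2\!:$. Photon
counting probes only the sector $d=0$, where $\chi$ drops out. The
coincidence rates of Refs.~\cite{Klauck,TS} are thus unchanged. The field
amplitude, in contrast, probes $d=1$. For the coherent input
$|\alpha\rangle$ we put $\beta=\alpha^\dagger$ in Eq.~\eqref{eq:kernel} and
evaluate the trace as a Gaussian integral over coherent states. This gives
\begin{align}
\langle\hat a\rangle={}&\frac{\me^\varphi\,(1-X)^{-1}S\alpha}{\det(1-X)}
\nonumber\\
&\times\exp\Big(\alpha^\dagger\big[Y+T(1-X)^{-1}S-1\big]\alpha\Big).
\end{align}

Without gain, $X=0$. Let $S_0(t)$ be the transfer matrix of the linear
network, $\dot S_0=WS_0$, and let $\Theta=\int_0^t\chi\,\md t'$. Then
$S=\me^{-\mi\Theta/2}S_0$, $T=\me^{-\mi\Theta/2}S_0^\dagger$ and
$\varphi=\mi\Theta/2$, while Eq.~\eqref{eq:WN} gives
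$\md(Y+TS)/\md t=-\mi\chi TS$. With the classical amplitude
$\alpha(t)=S_0(t)\alpha$ we obtain
\begin{equation}
\langle\hat a\rangle=\alpha(t)\exp\Big(-\mi\int_0^t\chi(t')\,
\me^{-\mi\Theta(t')}|\alpha(t')|^2\,\md t'\Big).
\end{equation}
The collapse and revival of the field are thus fixed by the history of the
total classical intensity, for any time-dependent coupling and loss.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
\label{sec:concl}

We have determined the number-conserving polynomial interactions for which
the Lie algebra of a lossy oscillator network closes sectorwise. In the
absence of dark modes, they are the Kerr and cross-Kerr interactions of
linearly decoupled clusters. The weak-symmetry mechanism of Ref.~\cite{MC}
is therefore necessary as well as sufficient in this setting.

For this whole class we have extended both methods of Ref.~\cite{TS}. The
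eigendecomposition includes interactions, gain below threshold and all
Jordan blocks, and the Wei-Norman expansion is explicit for any number of
modes and valid at all times. The classification for nonlinear jump
operators, and for number-changing interactions on reducible networks,
remains open.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Structure analysis of sectorwise closed algebras}
\label{app:class}

For $\hat V=0$ the classification holds with a single cluster. Otherwise,
we work in a slightly more general setting. Let $\mathfrak g$ be any
sectorwise closed Lie algebra of polynomial superoperators that contains
$\mathcal H$, $\mathcal D[G,F]$ and $[\hat V,\bullet]$. Here $\hat V$ is a
Hermitian number-conserving polynomial of degree $2p\ge4$ that may contain
quadratic terms, and there is no dark mode. We show that the leading part
of $\hat V$ has the form \eqref{eq:V} and that Eq.~\eqref{eq:clusters}
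holds.

\subsection{Symbols}

In a normally ordered superoperator we substitute
\begin{equation}
L^+\to\bar z,\quad L^-\to z,\quad R^+\to w,\quad R^-\to\bar w,
\end{equation}
with $z,w\in\mathbb C^N$. We use two gradings. The \emph{order} counts the
factors $z$ and $\bar w$, and the \emph{total degree} counts all factors.
For either grading, the symbol of a superoperator is its part of highest
grade. Grades add and symbols multiply under products. The grade of a
commutator is at most the sum of the grades minus one (order) or minus two
(total degree). Its part of that grade is the Poisson bracket of the
symbols, with $\{z_k,\bar z_l\}=\{\bar w_k,w_l\}=\delta_{kl}$. In this
appendix, braces denote this bracket.

Let $v(z)$ be the leading part of $\hat V$, a real polynomial of degree $p$
in both $z$ and $\bar z$. In both gradings, $\mi[\hat V,\bullet]$ has the
symbol $\mi v(z)-\mi v(w)$. The derivation
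$\delta=\{\mi v(z)-\mi v(w),\bullet\}$ is the time derivative along two
independent copies of the classical flow
\begin{equation}
\dot z=-\mi\,\partial v/\partial\bar z.
\label{eq:flow}
\end{equation}
This flow conserves $|z|$, so its trajectories are bounded and analytic for
all real times.

We also need a dissipator that damps all modes. Conjugation with
$\me^{t\mathcal H}$ replaces $G$ by $\me^{-\mi ht}G\me^{\mi ht}$, and
likewise for $F$. The iterated commutators of $\mathcal H$ with
$\mathcal D[G,F]$ span a finite-dimensional subspace of $\mathfrak g$,
which therefore contains the average $\mathcal D[\Gamma,\Phi]$ of the
conjugated dissipators over $0\le t\le1$. The kernel of
\begin{equation}
\Gamma=\int_0^1\me^{-\mi ht}G\,\me^{\mi ht}\,\md t
\end{equation}
is an $h$-invariant subspace of $\ker G$. Since there is no dark mode,
$\Gamma$ is positive definite. Let $\varepsilon$ be the Poisson bracket
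with the symbol of $\frac12\mathcal D[\Gamma,\Phi]$. By Eq.~\eqref{eq:D},
this symbol is
\begin{equation}
j=w^\dagger\Gamma z
\end{equation}
in the order grading. In the total-degree grading it is $j$ plus terms of
the types $\bar zw$, $\bar zz$ and $\bar ww$.

\subsection{Two consequences of closure}

Fix one of the gradings, and let $f$ be the symbol of an element
$\mathcal F\in\mathfrak g$. We claim the following.
\begin{enumerate}
\item[(C1)] $\det(\delta^{k+l}f)_{k,l=0}^K=0$.
\item[(C2)] Suppose that on a connected open set $f=\sum_\theta f_\theta$
is a finite sum of nonzero real-analytic functions with
$\delta f_\theta=\theta f_\theta$, where the $\theta$ are distinct
real-analytic functions with $\delta\theta=0$. Then $\varepsilon\theta=0$
for each of them.
\end{enumerate}
The proof combines an alternating identity of Capelli type with the
Wronskian argument of differential algebra \cite{Algebra}.

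Let $\mathcal X_l$ be the $l$-fold commutator of $\mi[\hat V,\bullet]$ with
$\mathcal F$. Let $\mathsf T_0,\dots,\mathsf T_K$ be any words in the
adjoint actions of $\mi[\hat V,\bullet]$ and
$\frac12\mathcal D[\Gamma,\Phi]$, and consider the sum over permutations
\begin{equation}
\mathcal Z=\sum_\pi\operatorname{sgn}(\pi)\,
(\mathsf T_0\mathcal X_{\pi(0)})\cdots(\mathsf T_K\mathcal X_{\pi(K)}).
\end{equation}
On each sector, $\mathcal Z$ is an alternating multilinear function of the
restrictions of $\mathcal X_0,\dots,\mathcal X_K$. These are linearly
dependent, so $\mathcal Z$ vanishes on the sector. Its formal adjoint thus
maps $\mathfrak S$ to operators orthogonal to all sectors. By density,
$\mathcal Z=0$ as a polynomial superoperator.

All summands of $\mathcal Z$ have the same upper bound on their grade. The
part of that grade gives $\det(\tau_k\delta^lf)=0$, where $\tau_k$ is the
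word in $\delta$ and $\varepsilon$ that corresponds to $\mathsf T_k$. The
choice $\tau_k=\delta^k$ proves (C1).

Next, form the matrix $(\tau\delta^lf)$ with one row for every word $\tau$
and columns $l=0,\dots,K$. We have shown that its rank over the field of
rational functions is at most $K$. If column $n$ is the first that depends
on its predecessors, there are rational functions $c_l$ with
\begin{equation}
\tau\delta^nf+\sum_{l<n}c_l\,\tau\delta^lf=0\quad\text{for all }\tau.
\end{equation}
Apply $\varepsilon$ and subtract the relation for the word
$\varepsilon\tau$. This leaves
$\sum_{l<n}(\varepsilon c_l)\,\tau\delta^lf=0$ for all $\tau$, whence
$\varepsilon c_l=0$. In the same way $\delta c_l=0$.

Put $P(\lambda)=\lambda^n+\sum_{l<n}c_l\lambda^l$. In the situation of
(C2), the words $\tau=\delta^k$ give
$\sum_\theta\theta^kP(\theta)f_\theta=0$ for all $k$. Analytic functions on
a connected set have no zero divisors, so the Vandermonde determinant shows
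that $P(\theta)=0$. Let $P^{(\mu)}$ be the first derivative of $P$ that
does not vanish identically at $\theta$. Then
$0=\varepsilon\big(P^{(\mu-1)}(\theta)\big)
=P^{(\mu)}(\theta)\,\varepsilon\theta$, which proves (C2).

\subsection{Classical trajectories}

We use the order grading and apply (C1) to $f=j$. When $\delta$ acts on $w$
or $\bar w$, it raises the degree in these variables by $2p-2>0$. The terms
of lowest degree therefore give $\det(w^\dagger\Gamma\delta^{k+l}z)=0$ for
all $w$. Since $\Gamma$ is invertible, $\det(\delta^{k+l}z_i)=0$ for each
component $z_i$.

Along a trajectory, this determinant is the Wronskian of the analytic
function $z_i(t)$ and its first $K$ derivatives. Hence $z_i(t)$ solves a
linear differential equation of order at most $K$ with constant
coefficients. Being bounded on the real line, it is a sum of at most $K$
undamped oscillations. The trajectory that starts at $z$ is thus
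\begin{equation}
z(t)=\sum_{s=1}^m\me^{-\mi\omega_s(z)t}u_s(z),
\label{eq:trig}
\end{equation}
with real $\omega_1<\dots<\omega_m$, nonzero vectors $u_s$, and $m\le NK$.

Choose an initial point at which $m$ is maximal. The number $m$ is the rank
of the matrix with vector entries $\delta^{k+l}z$, $0\le k,l\le NK$, so it
stays maximal nearby. The coefficients of $\prod_s(\lambda+\mi\omega_s)$
express column $m$ of this matrix through the preceding independent
columns, and they are analytic by Cramer's rule. The roots are simple.
Hence the $\omega_s$, and by Vandermonde inversion the $u_s$, are
real-analytic on a ball $O$. Uniqueness of the expansion \eqref{eq:trig}
gives
\begin{equation}
\delta\omega_s=0,\qquad\delta u_s=-\mi\omega_su_s.
\end{equation}
For $\lambda>0$, the function $\lambda z(\lambda^{2p-2}t)$ also solves
Eq.~\eqref{eq:flow}. Therefore $\omega_s$ obeys Euler's relation for
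homogeneous functions of degree $2p-2$ on $O$.

\subsection{Frequencies and clusters}

On $O\times O$ we have $j=\sum_{s,r}j_{sr}$ with
$j_{sr}=u_r(w)^\dagger\Gamma u_s(z)$. Each term satisfies
$\delta j_{sr}=\theta_{sr}j_{sr}$, where
$\theta_{sr}=-\mi[\omega_s(z)-\omega_r(w)]$. These functions are distinct.
Indeed, $\theta_{sr}=\theta_{s'r'}$ makes $\omega_s-\omega_{s'}$ and
$\omega_r-\omega_{r'}$ constant, hence zero by homogeneity. Writing
$g_s=\partial\omega_s/\partial\bar z$, we find from (C2) that
\begin{equation}
w^\dagger\Gamma g_s(z)=g_r(w)^\dagger\Gamma z
\quad\text{whenever }j_{sr}\not\equiv0.
\label{eq:key}
\end{equation}

This applies to $r=s$, because $j_{ss}>0$ at $w=z$. Inserting $N$ linearly
independent vectors $w\in O$ shows that $g_s(z)=Q_sz$ with a constant
matrix $Q_s$. As the complex Hessian of the real function $\omega_s$, this
matrix is Hermitian. Thus $\omega_s-z^\dagger Q_sz$ is constant, and
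Euler's relation gives
\begin{equation}
\omega_s=z^\dagger Q_sz,\qquad(p-2)\,Q_s=0.
\end{equation}
If all $Q_s$ vanished, the flow would be trivial on $O$ and $v$ would be
zero. Hence $p=2$. The $Q_s$ are distinct because the $\omega_s$ are.

Equation~\eqref{eq:key} now reads $\Gamma Q_s=Q_r\Gamma$. For $r=s$ it
shows that $\Gamma$ commutes with every $Q_s$. For $r\ne s$ it would imply
$Q_s=Q_r$, so $j_{sr}$ vanishes identically. The spaces
$\operatorname{span}u_s(O)$ are therefore mutually orthogonal in the scalar
product defined by $\Gamma$. Their sum is direct, and it equals
$\mathbb C^N$ because $z=\sum_su_s(z)$. If $\Pi_s$ are the projectors of
this direct sum, then $u_s(z)=\Pi_sz$.

The time average of $|z(t)|^2=|z|^2$ gives $\sum_s\Pi_s^\dagger\Pi_s=1$.
Multiplying by $\Pi_r$ from the right yields $\Pi_r^\dagger\Pi_r=\Pi_r$, so
the projectors are Hermitian. At $t=0$, Eqs.~\eqref{eq:flow} and
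\eqref{eq:trig} give the polynomial identity
\begin{equation}
\partial v/\partial\bar z=\sum_s(z^\dagger Q_sz)\,\Pi_sz,
\end{equation}
which extends from $O$ to $\mathbb C^N$. With $n_s=z^\dagger\Pi_sz$, it
states that $\md v=\sum_s\omega_s\,\md n_s$. Thus $v$ is constant on the
joint level sets of the $n_s$, which are connected products of spheres.
Restricted to one mode from each cluster, $v$ is a quartic form that does
not depend on any phase. It follows that
\begin{equation}
v=\frac12\sum_{s,r}\chi_{sr}n_sn_r,\qquad Q_s=\sum_r\chi_{sr}\Pi_r,
\end{equation}
with a real symmetric $\chi$. If $\hat V$ has no terms of degree below
four, this is Eq.~\eqref{eq:V}.

\subsection{Selection rule}

We now use the total-degree grading and an orthonormal mode basis adapted
to the clusters. For a mode $k$ in cluster $s$ we have
$\delta z_k=-\mi\omega_s(z)z_k$ and $\delta w_k=-\mi\omega_s(w)w_k$. Every
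monomial is therefore an eigenfunction of $\delta$, with an eigenvalue
\begin{equation}
\theta=\mi\,(z^\dagger Qz-w^\dagger Q'w),\qquad\delta\theta=0,
\end{equation}
where $Q$ and $Q'$ are integer combinations of the $Q_s$. Group the
monomials of a symbol by their eigenvalues and apply (C2). The terms of
type $\bar wz$ in $\varepsilon\theta$ stem from $j$ alone and equal
$\mi w^\dagger(\Gamma Q-Q'\Gamma)z$. Since $\Gamma$ is invertible and
commutes with $Q'$, we obtain a selection rule: \emph{every monomial in the
symbol of an element of $\mathfrak g$ has $Q=Q'$.}

Let $k$ and $l$ lie in different clusters $s$ and $r$. The monomials
$\bar z_kz_l$, $\bar w_kz_l$ and $\bar z_kw_l$ all have
$Q-Q'=Q_s-Q_r\ne0$. Their coefficients in the symbols of $\mathcal H$ and
$\mathcal D[G,F]$ must vanish, so $h_{kl}=G_{kl}=F_{kl}=0$. This is
Eq.~\eqref{eq:clusters}, and the first statement of Sec.~\ref{sec:Lie} is
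proven.

\subsection{Interactions that change the excitation number}

For the second statement, let $\hat V$ be any Hermitian polynomial of
degree at least three. Decompose it as $\sum_k\hat V_k$ with
$[\hat n,\hat V_k]=k\hat V_k$ and $\hat V_{-k}=\hat V_k^\dagger$. Repeated
commutation with $[\hat n,\bullet]$ separates the components, so each
$[\hat V_k,\bullet]$ lies in the algebra.

We first show that the algebra contains the commutator with a Hermitian
number-conserving polynomial of degree at least four. If $\hat V_0$ is not
such a polynomial, then some $\hat V_k$ with $k\ne0$ has degree $n\ge3$.
Let $f(z)$ be its leading part. The part of degree $2n-2$ of
$[\hat V_k,\hat V_k^\dagger]$ is $\{f,\bar f\}$. It is nonzero, because
integration by parts gives
\begin{equation}
\int\{f,\bar f\}\,\me^{-|z|^2}\md^{2N}z
=-k\int|f|^2\me^{-|z|^2}\md^{2N}z.
\end{equation}
Hence $[\hat V_k,\hat V_k^\dagger]$ has the required properties.

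The preceding analysis applies to this polynomial. By irreducibility there
is one cluster, and $Q_1=\chi\,1$ with $\chi\neq0$. If $\hat V_k\ne0$ for
some $k\ne0$, the symbol of $[\hat V_k,\bullet]$ contains a monomial with
$Q=k\chi\,1$ and $Q'=0$, against the selection rule. Thus
$\hat V=\hat V_0$, and its leading part is $\frac\chi2|z|^4$, as claimed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stability and uniqueness}
\label{app:est}

We first prove the properties of $\bm R_d$ used in Sec.~\ref{sec:eigen}.
Suppose that $|\xi|^2-|\eta|^2$ is constant for $t\le0$ along a solution of
Eq.~\eqref{eq:R}. By Eq.~\eqref{eq:mono}, $G\xi=G\eta$ and $F\xi=F\eta$, so
that
\begin{equation}
\dot\xi=(W-\mi\Omega)\xi,\qquad\dot\eta=(W+\mi\Omega)\eta.
\end{equation}
Both matrices are stable, because $\Omega$ is a real number on each
cluster. Such a solution is therefore either zero or unbounded as
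$t\to-\infty$. In particular, $\bm R_d$ has no eigenvalue on the imaginary
axis.

The same is true when $\Omega$ is scaled continuously to zero. At
$\Omega=0$, the matrix is block triangular in the variables
$(\xi,\eta-\xi)$, with diagonal blocks $W$ and $-W^\dagger$. By continuity
there are always $N$ eigenvalues in each open half-plane.

Solutions in the invariant subspace of the right half-plane tend to zero as
$t\to-\infty$. Equation~\eqref{eq:mono} then gives $|\xi|\le|\eta|$ at
$t=0$. Equality would make $|\xi|^2-|\eta|^2$ constant for $t\le0$, which
is possible only for the zero solution. The $N$-dimensional subspace is
thus a graph $\xi=X_\infty\eta$ with $\|X_\infty\|<1$. Since $\bm R_d$ is a
direct sum over clusters, so is $X_\infty$.

Finally, we turn to uniqueness in Sec.~\ref{sec:WN}. The Hamiltonian terms
are anti-Hermitian on $\mathfrak S$. With $C_k=L_k^--R_k^+$,
Eq.~\eqref{eq:D} gives
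\begin{equation}
\frac{\mathcal L+\mathcal L^\dagger}{2}
=\tr(G-F)-\sum_{k,l}(G+F)_{kl}\,C_k^\dagger C_l.
\end{equation}
The last sum is a nonnegative superoperator. Every solution that takes
values in $\mathfrak S$ and is differentiable in the Hilbert-Schmidt norm
therefore obeys
\begin{equation}
\|\hat\rho(t)\|_2\le\|\hat\rho_0\|_2\,\exp\int_0^t\tr(G-F)\,\md t'.
\end{equation}
Such solutions are thus determined by their initial value. The same bound
extends the map \eqref{eq:rho} uniquely and continuously from finite Fock
expansions to all of $\mathfrak L$.

\end{document}
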